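\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\kk{\Bbbk}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\ha{\widehat{a}}
\def\ov{\overline}
\def\rat{\dashrightarrow}
\def\Zh{Z^{\mathrm{hor}}}
\def\Zv{Z^{\mathrm{ver}}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Pic}{Pic}
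\DeclareMathOperator{\Res}{Res}

\title{Birational rigidity of smooth varieties fibered in Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E08; Secondary 14E05, 14J45, 14B05}
\keywords{Birational rigidity, Mori fiber space, Mather discrepancy, multiplier ideal}

\begin{document}

\maketitle

\section{Introduction}

We prove that a complex manifold fibered in Fano hypersurfaces of index one is birationally rigid as soon as the fibration satisfies a numerical twisting condition and the fibers have large enough dimension. No generality assumption is made.

A birational map between Mori fiber spaces $V\to S$ and $V'\to S'$ is \emph{square} if it lies over a birational map $S\rat S'$ and gives an isomorphism of the generic fibers. One says that $V\to S$ is \emph{birationally superrigid} if every birational map from $V$ to a Mori fiber space is square. It is \emph{birationally rigid} if every such map becomes square after composition with a birational self-map of $V$.

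Every smooth hypersurface of degree $N\ge 4$ in $\PP^N$ is birationally superrigid. This is due to Iskovskikh and Manin \cite{IM71} for $N=4$, to Pukhlikov \cite{Puk98} for general hypersurfaces, and to de Fernex \cite{dF13,dF16} in full. For fibrations in such hypersurfaces, rigidity was proved by Pukhlikov \cite{Puk00} and Sobolev \cite{Sob01} over $\PP^1$, and by Pukhlikov \cite{Puk15} over bases of higher dimension. These theorems require regularity conditions at all points of all fibers, which in particular restrict the singularities of the fibers. They therefore apply to general members of the families involved. As far as we know, it has remained open whether smoothness of the total space is enough, as it is when the base is a point. For the basic examples we have the following answer.

\begin{thm}
\label{t:bidegree}
Let $V\subset\PP^k\times\PP^N$ be any smooth hypersurface of bidegree $(b,N)$, with $k\ge1$.
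\begin{enumerate}
\item[(i)] If $b\ge k+2$ and $N\ge 3k+5$, then $V\to\PP^k$ is birationally superrigid.
\item[(ii)] If $b=k+1$ and $N\ge 8k+8$, then $V\to\PP^k$ is birationally rigid, and it is birationally superrigid if $k\ge2$.
\end{enumerate}
In both cases $V$ is not rational.
\end{thm}

The range of $b$ cannot be enlarged. If $1\le b\le k<N$, then either $k=1$ and $V$ is rational, or the general fiber of $V\to\PP^N$ is a Fano variety and a minimal model program over $\PP^N$ leads to a Mori fiber space whose base has dimension at least $N$. Thus, for $N\ge 8k+8$, \emph{a smooth hypersurface of bidegree $(b,N)$, with $b\ge1$, is birationally rigid if and only if $b\ge k+1$.} We do not expect our bounds on $N$ to be optimal, and we prove nothing for smaller $N$.

The first part of the theorem is a case of a criterion valid over any base. Let $S$ be a smooth projective variety of positive dimension, let $\cE$ be a globally generated vector bundle of rank $N+1$ on $S$, and let $H$ be the tautological class on $\PP(\cE)$. Consider a smooth divisor $V\subset\PP(\cE)$ such that every fiber of the projection $\pi\colon V\to S$ is a hypersurface of degree $N$ in $\PP^N$. We fix an integer $\sigma\ge0$ such that the singular locus of every fiber has dimension at most $\sigma$, and we put
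\[
\Theta:=\pi_*(K_V^2\cdot H^{N-2})\in\Pic(S).
\]

\begin{thm}
\label{t:main}
With this notation, assume that $N\ge3\sigma+8$ and that $-\Theta$ is big. Then $V\to S$ is birationally superrigid. Moreover, every dominant rational map $V\rat Y$ whose general fiber is irreducible and of negative Kodaira dimension factors through $\pi$.
\end{thm}

The hypothesis on $\Theta$ is a numerical form of Pukhlikov's $K^2$-condition. Nothing is assumed about the type of the singularities of the fibers.

As in \cite{Puk00}, the point is to bound the order of a mobile linear system along a divisor $E$ over $V$ that does not dominate $S$, in terms of the vertical part of the self-intersection of the system. We work over the discrete valuation ring $R$ that $E$ determines in $\C(S)$, and adapt the use of Nadel vanishing introduced by Zhuang \cite{Zhu20} (see also \cite{Kol19}). There one estimates the colength of a multiplier ideal from above and from below. In a family there is no upper bound for this colength, so we estimate instead the number of generators of the quotient as an $R$-module. For the lower bound we project the fibers to an affine space. This replaces the log discrepancy by a relative Mather log discrepancy, in the way described in \cite[Proposition~2.4]{dFM15} for the absolute case; Mather discrepancies were applied to the rigidity of singular hypersurfaces in \cite{dF17}. The relative Mather log discrepancy turns out to be at most the discrepancy of $E$ over $V$, however singular the fibers are.

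Section~\ref{s:discr} introduces relative log discrepancies and contains the lower bound for the number of generators. In Section~\ref{s:local} we prove the main inequality over a discrete valuation ring. The two theorems above are deduced from it in Section~\ref{s:global}.

\section{Relative log discrepancies}
\label{s:discr}

Let $L$ be the function field of an $n$-dimensional variety over an algebraically closed field $\kk$ of characteristic zero. By a \emph{divisorial valuation} of $L$ we mean a positive rational multiple $v$ of $\ord_E$, for a prime divisor $E$ on a normal model of $L$. We denote its valuation ring by $\cO_v$. The restriction of $v$ to a field between $\kk$ and $L$ is either trivial or divisorial (see \cite[Lemma~2.3]{dFM15}), and the extensions of $v$ to a finite extension of $L$ are divisorial. We write $a_v(X)$ and $a_v(X,D)$ for log discrepancies, scaled linearly with $v$.

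Let $K$ be either $\kk$ or an intermediate field on which $v$ is nontrivial. We denote by $\Omega_v(L/K)$ the $\cO_v$-submodule of $\Omega_{L/K}$ spanned by the forms $dg/g$, for $g\in L^*$. Thus $\Omega_v(L/\kk)$ is the stalk of $\Omega^1(\log E)$ at the generic point of $E$. Suppose that $v(g_1)\ne0$ and that $g_2,\dots,g_n$ are units whose residues form a transcendence basis of the residue field. Since the characteristic is zero, the forms $dg_i/g_i$ are a basis of $\Omega_v(L/\kk)$. If $K\neq\kk$, then a sequence of this kind in $K$ can be completed to one in $L$, and the added elements give a basis of $\Omega_v(L/K)$.

Let $d$ be the transcendence degree of $L/K$. If a nonzero form $\omega\in\wedge^d\Omega_{L/K}$ is $g$ times a generator of $\wedge^d\Omega_v(L/K)$, we put $v(\omega):=v(g)$. By definition,
\begin{equation}
\label{eq:dlog}
v(dg_1\wedge\dots\wedge dg_d)\ge v(g_1)+\dots+v(g_d).
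\end{equation}
If $K\subseteq K'\subseteq L$, with $v$ nontrivial on $K'$, and if $\theta$ and $\omega$ are forms of top degree for $K'/K$ and $L/K'$, then the above description of the bases gives
\begin{equation}
\label{eq:tower}
v(\theta\wedge\omega)=v(\theta)+v(\omega).
\end{equation}
In particular, $v(\theta)$ does not change under finite field extensions. When $K=\kk$, the value of $v$ on a local generator of an invertible canonical sheaf $\omega_X$ is $a_v(X)$.

From now on, $R$ is the local ring of a smooth variety at the generic point of a prime divisor, $t$ is a uniformizer, and $K$ is the fraction field. A \emph{hypersurface over $R$} is a hypersurface $X\subset\PP^{d+1}_R$, flat over $R$, whose special fiber $F$ is geometrically integral and normal. Such an $X$ is normal. A divisorial valuation of its function field $L$ is \emph{vertical} if its valuation ring dominates $R$.

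\begin{defi}
Let $v$ be a vertical valuation, and let $\cO$ be the local ring of $X$ at the generic point of its center. The \emph{relative log discrepancy} $a_v(X/R)$ is the value of $v$ on a generator of $\omega_{X/R}\otimes\cO$. The \emph{relative Mather log discrepancy} is
\[
\ha_v(X/R):=\min\{v(dz_1\wedge\dots\wedge dz_d)\mid z_1,\dots,z_d\in\cO\}.
\]
\end{defi}

The minimum is attained by $d$ of the coordinates of any affine chart that meets the center. For $v=\ord_E$, it is the colength in $\Omega_v(L/K)$ of the submodule spanned by the differentials of these coordinates. By \eqref{eq:dlog} and \eqref{eq:tower}, and since each $dz_1\wedge\dots\wedge dz_d$ is a local section of $\omega_{X/R}$, we have
\begin{equation}
\label{eq:compare}
a_v(X/R)=a_v(X,F)\qquad\text{and}\qquad \ha_v(X/R)\ge\max\{0,a_v(X/R)\}.
\end{equation}

\begin{rmk}
\label{r:curve}
We say that \emph{the base is a curve} if the residue field of $R$ is $\kk$. One can always reduce to this case. Indeed, lifts of a transcendence basis of the residue field generate a field $\kk_1\subset R$, and $R$ is a local ring of a smooth curve over $\kk_1$. We extend scalars from $\kk_1$ to its algebraic closure, choose an extension of $v$, and localize the base at its center. The extension is unramified, so it changes neither $a_v(X/R)$ nor $\ha_v(X/R)$, and $t$ is still a uniformizer.
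\end{rmk}

The next proposition is where the smoothness of the total space enters.

\begin{prop}
\label{p:smooth}
Let $\pi\colon V\to S$ be a flat family of normal integral hypersurfaces, with $V$ and $S$ smooth. Let $v=\ord_E$, where $E$ is a divisor over $V$ whose center does not dominate $S$. If $K=\kk(S)$, $R=\cO_v\cap K$, and $X=V\times_S\Spec R$, then
\[
a_v(X/R)=a_v(V)-a_v(S)\qquad\text{and}\qquad \ha_v(X/R)\le a_v(V)-1,
\]
where $a_v(S)\ge1$ is the log discrepancy of $v|_K$ over $S$.
\end{prop}

\begin{proof}
The equality follows from \eqref{eq:tower}, since $\omega_V=\omega_{V/S}\otimes\pi^*\omega_S$ and $\omega_{V/S}$ pulls back to $\omega_{X/R}$. For the inequality, let $U\subseteq\Omega_v(L/\kk)$ be spanned by the differentials of the functions regular at the generic point of the center of $v$ on $V$. As $V$ is smooth, $U$ has colength $a_v(V)$. The image of $U$ in $\Omega_v(L/K)$ has colength $\ha_v(X/R)$. The form $dt/t$ lies in the kernel of the surjection $\Omega_v(L/\kk)\to\Omega_v(L/K)$. It does not lie in $U$, because its residue along $E$ is nonzero. Hence the second colength is smaller than the first.
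\end{proof}

We use inversion of adjunction \cite[Theorem~5.50]{KM98} in the following form. Assume that the base is a curve, and let $u$ be a divisorial valuation of $K(z_1,\dots,z_d)$ centered at the origin of the special fiber of $\A^d_R$. If $\fb\subseteq(t,z_1,\dots,z_d)$ is an ideal of $R[z_1,\dots,z_d]$ whose reduction $\ov\fb$ modulo $t$ is nonzero, then
\begin{equation}
\label{eq:IA}
\lct_0(\ov\fb)\cdot u(\fb)\le u(dz_1\wedge\dots\wedge dz_d).
\end{equation}

The proof of the next lemma combines a projection with the degeneration to monomial ideals of \cite{dFEM04} and a count by symmetry as in \cite{Zhu20,Kol19}.

\begin{lem}
\label{l:generators}
Assume that the base is a curve, and let $v$ be a divisorial valuation centered at a closed point $x$ of a hypersurface $X\subset\PP^{d+1}_R$ over $R$. For $r\in\{1,2\}$, let
\[
\fa=\{h\in\cO_{X,x}\mid v(h)>\tfrac r2\,\ha_v(X/R)\}.
\]
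Then the $R$-module $\cO_{X,x}/\fa$ cannot be generated by fewer than $(r+1)^d/2$ elements.
\end{lem}

\begin{proof}
Choose affine coordinates $z_1,\dots,z_d$ vanishing at $x$ that compute $\ha_v(X/R)$. They are algebraically independent over $K$. If $\fb=\fa\cap R[z]$, then $R[z]/\fb$ is a submodule of the finite length module $\cO_{X,x}/\fa$. Since $R$ is a principal ideal domain, the submodule needs no more generators than the module. It is thus enough to bound from below the dimension of $\kk[z]/\ov\fb$.

By \eqref{eq:IA}, we have $\lct_0(\ov\fb)<2/r$. By semicontinuity of log canonical thresholds \cite{DK01}, the same bound holds for the initial ideal $\ini(\ov\fb)$ with respect to a monomial order. Therefore $(z_1\cdots z_d)^r\notin\ini(\ov\fb)^2$. It follows that, of any two monomials with product $(z_1\cdots z_d)^r$, at least one lies outside $\ini(\ov\fb)$. Hence at least half of the $(r+1)^d$ monomials dividing $(z_1\cdots z_d)^r$ lie outside $\ini(\ov\fb)$.
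\end{proof}

\section{Pencils over a discrete valuation ring}
\label{s:local}

Let $X\subset\PP^{d+1}_R$ be a hypersurface of degree $N$ over $R$, with $N\ge d\ge2$. Let $D_1$ and $D_2$ be divisors on $X$ cut out by forms of degree $m\ge1$. We assume that they have no common component and that neither contains $F$. We write
\[
Z=D_1\cdot D_2=\Zh+\Zv,
\]
where the components of $\Zh$ dominate $\Spec R$ and those of $\Zv$ lie in $F$. Thus $\Zv$ is a divisor on $F$, while $Z_0:=\Zh\cdot F$ is an effective cycle of codimension two and degree $Nm^2$ on $F$. For a divisorial valuation $u$ with center on $X$, we put
\[
\eta(u):=\frac1m\min\{u(D_1),u(D_2)\}.
\]

\begin{defi}
Assume that the base is a curve and let $\lambda\ge0$. A closed point $y\in F$ is \emph{$\lambda$-good} if $F$ is smooth at $y$, $\mult_yZ_0\le m^2$, and $\mult_y\Zv\le2\lambda m^2$.
\end{defi}

The following lemma is a version of Corti's inequality \cite[Theorem~3.1]{Cor00}. We prove it by pushing $Z$ forward to a divisor, as in \cite{dFEM03}.

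\begin{lem}
\label{l:good}
If the center of a divisorial valuation $u$, not necessarily vertical, contains a $\lambda$-good point $y$, then for $0<c\le2$ we have
\[
c\,\eta(u)\le a_u(X,F)+\frac{c^2}{2}\,\lambda\,u(t).
\]
\end{lem}

\begin{proof}
We first reduce to the case when the center of $u$ is $y$. Take a log resolution of $F$, $D_1\cap D_2$, and $y$ on which $u$ is given by a divisor $E$. If $E$ does not lie over $y$, then it meets a divisor $E_0$ that does. Both sides of the inequality are linear in the weights of a monomial valuation along a component of $E\cap E_0$. If the inequality fails for $E$, then it fails when the weight of $E$ is large, and such a valuation is centered at $y$.

Suppose then that $u$ is centered at $y$. We may assume that $y\in D_1\cap D_2$. Let $z_1,\dots,z_d$ be general affine linear functions vanishing at $y$, and write $z'=(z_2,\dots,z_d)$. We have $\widehat\cO_{X,y}=\kk[[t,z_1,z']]$, and $D_i$ is defined in this ring by a Weierstrass polynomial $P_i$ in $z_1$. The resultant of $P_1$ and $P_2$ defines the push-forward of the germ of $Z$ to $\Spec\kk[[t,z']]$. Since the projection is general, we have
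\[
\Res(P_1,P_2)=t^\kappa P,\qquad\text{with}\quad \kappa=\mult_y\Zv\quad\text{and}\quad\ord(P|_{t=0})=\mult_yZ_0.
\]

Approximate $P_i$ by a monic polynomial $Q_i\in R[z'][z_1]$ of the same degree, and $P$ by $Q\in R[z']$, modulo a high power of $(t,z')$. Then $u(Q_i)=u(D_i)$. Put
\[
\alpha:=u(dz_2\wedge\dots\wedge dz_d)\qquad\text{and}\qquad\rho:=a_u(X,F)-\alpha,
\]
where $\alpha\ge0$ is computed for the extension $K(z')/K$. The log canonical threshold of a function is at least the reciprocal of its order, so \eqref{eq:IA} gives $u(Q)\le m^2\alpha$. This bound does not depend on the order of approximation. If that order is large, we obtain
\begin{equation}
\label{eq:res-upper}
u(\Res(Q_1,Q_2))=u(t^\kappa Q)\le m^2\big(2\lambda\,u(t)+\alpha\big).
\end{equation}

Extend $u$ to an algebraic closure of $L$, and let $\beta$ be a root of $Q_1Q_2$. It is integral over $R[z']$, hence $u(z_1-\beta)\ge0$. The form
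\[
dz_1\wedge\dots\wedge dz_d=d(z_1-\beta)\wedge dz_2\wedge\dots\wedge dz_d
\]
generates $\omega_{X/R}$ at $y$. Applying \eqref{eq:tower} and \eqref{eq:dlog} to $K\subset K(z',\beta)\subset L(\beta)$, we get $u(z_1-\beta)\le\rho$. In the same way, $\rho\ge u(z_1)>0$. If $\beta_i$ is a root of $Q_i$, then
\[
u(\beta_1-\beta_2)\ge\min_iu(z_1-\beta_i)\ge\frac{u(z_1-\beta_1)\,u(z_1-\beta_2)}{\rho}.
\]
Summing over all pairs of roots gives $u(\Res(Q_1,Q_2))\ge u(D_1)u(D_2)/\rho$. Together with \eqref{eq:res-upper}, this yields $\eta(u)^2\le\rho\,(\alpha+2\lambda u(t))$. We conclude that
\[
c\,\eta(u)\le\rho+\frac{c^2}4\big(\alpha+2\lambda\,u(t)\big)\le a_u(X,F)+\frac{c^2}2\,\lambda\,u(t).\qedhere
\]
\end{proof}

We next treat the points that are not good, assuming that there are only finitely many.

\begin{prop}
\label{p:isolated}
Assume that the base is a curve and that all but finitely many closed points of $F$ are $\lambda$-good. Let $r\in\{1,2\}$ be such that $(r+1)^d>2\binom{N+1}{d+1}$. If $v$ is a divisorial valuation centered at a closed point $x\in X$, then for $0<c\le2$ we have
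\begin{equation}
\label{eq:main}
c\,\eta(v)\le a_v(X/R)+\frac r2\,\ha_v(X/R)+\frac{c^2}2\,\lambda\,v(t).
\end{equation}
\end{prop}

\begin{proof}
Suppose that \eqref{eq:main} fails. We may assume that $c$ is rational and less than $2$, and choose a rational number $\gamma>c^2\lambda/2$ such that
\begin{equation}
\label{eq:fails}
c\,\eta(v)-a_v(X,F)-\gamma\,v(t)>\frac r2\,\ha_v(X/R).
\end{equation}
Let $\mu\colon W\to X$ be a log resolution of $F$ and $D_1\cap D_2$ on which $v$ is given by a divisor. Let $\cO_W(-\Xi)$ be the inverse image of the ideal of $D_1\cap D_2$. We put
\[
\Delta:=\frac cm\,\Xi+(1-\gamma)\mu^*F\qquad\text{and}\qquad\cJ:=\mu_*\cO_W(K_{W/X}-\lfloor\Delta\rfloor).
\]
A rational function $h$ is a local section of $\cJ$ if and only if
\begin{equation}
\label{eq:J}
u(h)>c\,\eta(u)-a_u(X,F)-\gamma\,u(t)
\end{equation}
for the valuations $u$ of all prime divisors on $W$ over the open set in question. In particular, $\cJ\subseteq t^{-n}\cO_X$ for some $n\geq0$.

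If $H$ is the hyperplane class, then $\mu^*H-\frac1m\Xi$ is nef over $R$. Therefore $2\mu^*H-\Delta$ is nef and big over $R$. Since $\omega_X(2)\simeq\cO_X(N-d)$, the relative Kawamata--Viehweg vanishing theorem and the Leray spectral sequence give $H^1(X,\cJ(N-d))=0$. Hence
\[
H^0\big(X,(t^{-n}\cO_X/\cJ)(N-d)\big)
\]
is a quotient of $H^0(X,\cO_X(N-d))$, and so it is generated over $R$ by $\binom{N+1}{d+1}$ elements. As $R$ is a principal ideal domain, the same holds for its submodule $H^0(X,\cQ(N-d))$, where
\[
\cQ:=\cO_X/(\cJ\cap\cO_X).
\]

We claim that the support of $\cQ$ is finite over $R$. If the center of $u$ contains a $\lambda$-good point, then the right-hand side of \eqref{eq:J} is negative. For $u(t)>0$, this follows from Lemma~\ref{l:good} and the choice of $\gamma$. For $u(t)=0$, it follows from the inequalities $2\eta(u)\le a_u(X,F)$ and $a_u(X,F)>0$. Thus the support of $\cQ$ contains no $\lambda$-good point. It is proper over $R$ with finite special fiber, which proves the claim.

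By \eqref{eq:fails} and \eqref{eq:J}, the sheaf $\cQ$ surjects onto $\cO_{X,x}/\fa$, where $\fa$ is as in Lemma~\ref{l:generators}. Since the support of $\cQ$ is affine, $H^0(X,\cQ(N-d))$ also surjects onto $\cO_{X,x}/\fa$. The lemma gives $(r+1)^d/2\le\binom{N+1}{d+1}$, contrary to our hypothesis.
\end{proof}

We now specialize to $d=N-1$. We will use Pukhlikov's bound on multiplicities \cite[Proposition~5]{Puk02} (see also \cite[Section~5]{dFEM03}): if $C$ is an effective cycle of codimension $i<\frac12\dim Y$ on a smooth projective hypersurface $Y$, then the locus where $C$ has multiplicity greater than $\deg C/\deg Y$ has dimension less than $i$.

\begin{thm}
\label{t:local}
Let $X\subset\PP^N_R$ be a hypersurface of degree $N$ over $R$. Assume that the singular locus of $F$ has dimension at most $\sigma$, where $\sigma\ge0$ and $N\ge3\sigma+8$. Let $r\in\{1,2\}$ satisfy
\begin{equation}
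\label{eq:numerical}
(r+1)^{N-\sigma-3}>2\binom{N+1}{\sigma+3}.
\end{equation}
Then \eqref{eq:main} holds for every vertical valuation $v$ and every $c\in(0,2]$, with
\[
\lambda=\frac{\deg\Zv}{2Nm^2}.
\]
\end{thm}

\begin{proof}
By Remark~\ref{r:curve}, we may assume that the base is a curve. The points that are not $\lambda$-good form a closed subset $\Sigma\subset F$. The section of $F$ by $\sigma+1$ general hyperplanes is smooth, of dimension at least five. Cutting by hyperplanes does not lower multiplicities, so Pukhlikov's bound for the sections of $Z_0$ and $\Zv$ shows that
\[
\dim\Sigma\le j:=\sigma+2.
\]
Let $\Gamma$ be the center of $v$. If $\Gamma\not\subseteq\Sigma$, we conclude by Lemma~\ref{l:good} and \eqref{eq:compare}. Suppose that $\Gamma\subseteq\Sigma$. We reduce to Proposition~\ref{p:isolated} by moving $j$ coordinates from the fiber to the base.

After enlarging $\kk$, choose homogeneous coordinates $x_0,\dots,x_N$ whose coefficients are algebraically independent over the original ground field. Put
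\[
y_i=x_i/x_0\quad(1\le i\le j),\qquad K'=K(y_1,\dots,y_j),\qquad R'=\cO_v\cap K'.
\]
Since $x_0$ does not vanish identically on $\Gamma$, the $y_i$ lie in $R'$. The restriction of $v$ to $K'$ is divisorial, so $R'$ is a ring of the same kind as $R$. Let $t'$ be a uniformizer, and write $v(t)=e\,v(t')$. The equations $x_i=y_ix_0$, for $1\le i\le j$, cut out in $X\times_RR'$ a hypersurface $X'\subset\PP^{N-j}_{R'}$ of degree $N$.

The geometric special fiber of $X'$ is $F\cap\Pi$, where $\Pi$ is the linear span of a geometric generic point $\xi$ of $\Gamma$ and of $\{x_0=\dots=x_j=0\}$. By the choice of coordinates, $\Pi$ is generic among the linear subspaces of codimension $j$ through $\xi$. It therefore has the following properties:
\begin{enumerate}
\item[(a)] it meets $D_1\cap F$, $D_2\cap F$, $\Zv$, and $Z_0$ properly;
\item[(b)] the set $\Sigma\cap\Pi$ is finite, and $F\cap\Pi$ is smooth outside this set;
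\item[(c)] at every point of $\Pi$ other than $\xi$, the cycles $Z_0\cdot\Pi$ and $\Zv\cdot\Pi$ have the same multiplicities as $Z_0$ and $\Zv$.
\end{enumerate}
The first two follow from Bertini's theorem. For (c) (cf.\ \cite[Section~4]{dFEM03}), we cut by one hyperplane at a time. Stratify each component of the cycle by smooth strata along which it is normally flat. The tangent cone at a point is then invariant under translation by the tangent space of the stratum. Away from $\xi$, a general hyperplane through $\xi$ is transverse to all strata. Hence it contains no component of any of these tangent cones, and it preserves multiplicities by \cite[Corollary~12.4]{Ful98}.

By (b), $X'$ is a hypersurface over $R'$ in our sense. Its function field is $L$, and the center of $v$ on it is a closed point, because $\Gamma\cap\Pi$ is finite. By (a), the restrictions of $D_1$ and $D_2$ to $X'$ have no common component and do not contain the special fiber. The vertical part of their intersection is $e\,(\Zv\cdot\Pi)$, and the horizontal part specializes to $Z_0\cdot\Pi$. After another application of Remark~\ref{r:curve}, it follows from (b) and (c) that all but finitely many points of the special fiber are $e\lambda$-good. By \eqref{eq:numerical}, Proposition~\ref{p:isolated} applies with $d=N-\sigma-3$ and gives
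\[
c\,\eta(v)\le a_v(X'/R')+\frac r2\,\ha_v(X'/R')+\frac{c^2}2\,\lambda\,v(t).
\]

It remains to compare the discrepancies. In the chart $x_0\neq0$, a generator of $\omega_{X/R}$ is the product of $dy_1\wedge\dots\wedge dy_j$ and a generator of $\omega_{X'/R'}$. Hence $a_v(X'/R')\le a_v(X/R)$, by \eqref{eq:dlog} and \eqref{eq:tower}. The surjection $\Omega_v(L/K)\to\Omega_v(L/K')$ and the description of $\ha_v$ as a colength give $\ha_v(X'/R')\le\ha_v(X/R)$.
\end{proof}

\begin{rmk}
\label{r:numerical}
Condition \eqref{eq:numerical} holds for $r=2$ if $N\ge3\sigma+8$, and for $r=1$ if $N\ge8\sigma+16$. Indeed, put $s=\sigma+3$. In these ranges, increasing $N$ by one multiplies $\binom{N+1}s$ by less than $2$, so it suffices to check the smallest value of $N$. For $r=2$ we need $3^{2s-1}>2\binom{3s}s$. This reads $243>168$ for $s=3$, and follows in general from $\binom{3s+3}{s+1}<\frac{27}4\binom{3s}s$. For $r=1$ we need $2^{7s-8}>2\binom{8s-7}s$. This reads $8192>1360$ for $s=3$, and follows for $s\ge4$ from $\binom{8s}s<22^s$.
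\end{rmk}

\section{Mobile linear systems on a fibration}
\label{s:global}

We return to the family $\pi\colon V\to S$ described before Theorem~\ref{t:main}. We assume that $N\ge3\sigma+8$, but for the moment we make no assumption on $\Theta$. The fibers of $\pi$ are normal and integral. By the Lefschetz theorem, the Picard group of the generic fiber is generated by the hyperplane class, which is the anticanonical class. Therefore $\Pic(V)=\Z K_V\oplus\pi^*\Pic(S)$, and $\pi$ is a Mori fiber space.

Let $\cM\subseteq|-mK_V+\pi^*G|$ be a linear system without fixed components, with $m>0$. Let $p\colon W\to V$ be a resolution on which the birational transform $\cM_W$ is free. We put
\[
T:=K_W+\frac1m\cM_W\qquad\text{and}\qquad B:=\sum_E\Big(a_{\ord_E}(V)-1-\frac{\ord_E(\cM)}m\Big)E,
\]
where the sum is over the $p$-exceptional prime divisors. Then
\begin{equation}
\label{eq:T}
T\sim_\Q\frac1m\,p^*\pi^*G+B.
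\end{equation}
De Fernex's theorem \cite{dF13,dF16} says that the pair $(Y,\frac1m\cM_Y)$ is canonical whenever $Y\subset\PP^N$ is smooth of degree $N\ge4$ and $\cM_Y\subseteq|\cO_Y(m)|$ has no fixed components. Applying it to a general fiber, we see that the divisors dominating $S$ have nonnegative coefficients in $B$. The next proposition deals with the other ones.

\begin{prop}
\label{p:global}
Let $r\in\{1,2\}$ satisfy \eqref{eq:numerical}. There is an effective $\Q$-divisor
\[
\Lambda\sim_\Q\frac1m\,G+\frac1{2N}\,\Theta
\]
on $S$ with the following property. Let $E$ be a $p$-exceptional prime divisor not dominating $S$, let $v=\ord_E$, and let $X/R$ be as in Proposition~\ref{p:smooth}. Then there are numbers $\varphi,\tau\ge0$, with $\varphi+\tau\le v(\pi^*\Lambda)$, such that
\begin{equation}
\label{eq:global}
c\,\Big(\frac{v(\cM)}m-\varphi\Big)\le a_v(X/R)+\frac r2\,\ha_v(X/R)+\frac{c^2}2\,\tau\qquad\text{for }0<c\le2.
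\end{equation}
Moreover, $\varphi=0$ if the center of $v$ on $S$ is a divisor.
\end{prop}

\begin{proof}
There are finitely many valuations $v$ to consider. Choose a projective birational morphism $g\colon\widetilde S\to S$, with $\widetilde S$ smooth, such that each of them restricts to a multiple of the valuation of a prime divisor on $\widetilde S$. Let $\widetilde\pi\colon\widetilde V\to\widetilde S$ be the base change of $\pi$. The variety $\widetilde V$ is normal, and each of its prime divisors that does not dominate $\widetilde S$ is the pull-back of a divisor on $\widetilde S$.

Take a pencil in $\cM$ without fixed components. Its pull-back to $\widetilde V$ has fixed part $\widetilde\pi^*\Phi$, for an effective $g$-exceptional divisor $\Phi$. Let $D_1,D_2$ be general members of the moving part, and let $H_1,\dots,H_{N-2}$ be general members of the free linear system $|H|$ on $\widetilde V$. The divisor
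\[
\Psi:=\widetilde\pi_*(D_1\cdot D_2\cdot H_1\cdots H_{N-2})
\]
is effective. Since $-K_V\cdot H^{N-2}$ has degree $N$ on the fibers and the formation of $\Theta$ commutes with base change, we have
\[
\Psi\sim m^2g^*\Theta+2mN(g^*G-\Phi).
\]
Thus $\frac1m\Phi+\frac1{2Nm^2}\Psi$ is $\Q$-linearly equivalent to $g^*(\frac1mG+\frac1{2N}\Theta)$. It is therefore equal to $g^*\Lambda$, for an effective $\Q$-divisor $\Lambda$ in the required class.

Given $v$, the ring $R$ is the local ring of $\widetilde S$ along a prime divisor. The coefficient of this divisor in $\Psi$ is at least the degree of the vertical part of $D_1\cdot D_2$ on $X$. We also have $v(\cM)\le v(\widetilde\pi^*\Phi)+m\,\eta(v)$. The assertion now follows from Theorem~\ref{t:local}, with $\varphi=v(\widetilde\pi^*\Phi)/m$ and $\tau=v(\widetilde\pi^*\Psi)/(2Nm^2)$.
\end{proof}

Consider now a birational map $\chi\colon V\rat V'$, where $\psi\colon V'\to S'$ is a Mori fiber space. Choose an integer $n>0$ and a very ample divisor $A$ on $S'$ such that $-nK_{V'}+\psi^*A$ is very ample. We take for $\cM$ the birational transform of its complete linear system. Since $\cM$ defines a birational map, we have $m>0$. The resolution $W$ comes with a morphism $q\colon W\to V'$. The next lemma is a form of the Noether--Fano inequality (cf.\ \cite{Cor00}), which we prove in the version that we need.

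\begin{lem}
\label{l:NF}
With the above notation, the following hold.
\begin{enumerate}
\item[(i)] If $T-p^*\pi^*P$ is $\Q$-linearly equivalent to an effective divisor for some big $\Q$-divisor $P$ on $S$, then $\chi$ is square.
\item[(ii)] It is impossible to have both $G\sim0$ and $B\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $K_W=q^*K_{V'}+B'$. Since $V'$ is terminal, $B'$ is effective and its components are all the $q$-exceptional divisors. In both cases $T$ is $\Q$-linearly equivalent to an effective divisor. Hence so is $q_*T\sim_\Q(1-\frac nm)K_{V'}+\frac1m\psi^*A$, and intersecting with a general curve in a general fiber of $\psi$ gives $m\le n$. On the other hand, $K_W+\frac1n\cM_W\sim_\Q\frac1nq^*\psi^*A+B'$. Pushing this forward to $V$ and restricting to a general fiber of $\pi$ gives $m\ge n$. We conclude that
\begin{equation}
\label{eq:T'}
T\sim_\Q\frac1m\,q^*\psi^*A+B'.
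\end{equation}
It follows that the ratios of sections of multiples of $T$ generate the field $\C(S')$. By \eqref{eq:T}, this field is contained in $\C(S)$.

We will use the following observation. Suppose that a birational map $Y\rat Y'$ of normal projective varieties contracts no divisor, and that $Y'$ is $\Q$-factorial of Picard number one. Then the map is an isomorphism in codimension one. Indeed, a divisor contracted by the inverse would be ample, while its pull-back to a common resolution would be exceptional over $Y$.

In case (i), the bigness of $P$ gives $\C(S')=\C(S)$. By \eqref{eq:T} and \eqref{eq:T'}, the effective divisor $p_*B'$ is $\Q$-linearly trivial on the generic fiber of $\pi$, hence it is zero there. Thus $\chi$ contracts no divisor of the generic fiber. By the observation, the map between the generic fibers is an isomorphism in codimension one. Both have ample anticanonical class, so it is an isomorphism.

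In case (ii), the ratios of sections of multiples of $T$ are constant, so $S'$ is a point. Moreover $p_*B'\sim_\Q0$, so $\chi$ contracts no divisor. By the observation, $V$ has Picard number one, which is absurd.
\end{proof}

We can now prove the two theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\cM$ be any linear system without fixed components for which $m>0$. By Remark~\ref{r:numerical}, we may apply Proposition~\ref{p:global} with $r=2$. Taking $c=2$ in \eqref{eq:global} and using \eqref{eq:compare} and Proposition~\ref{p:smooth}, we get
\[
\frac{v(\cM)}m\le\ha_v(X/R)+\varphi+\tau\le a_v(V)-1+v(\pi^*\Lambda).
\]
Therefore $B+p^*\pi^*\Lambda$ is effective, and \eqref{eq:T} becomes
\begin{equation}
\label{eq:big}
T\sim_\Q p^*\pi^*\Big(-\frac1{2N}\,\Theta\Big)+(B+p^*\pi^*\Lambda).
\end{equation}
Superrigidity follows from Lemma~\ref{l:NF}(i).

Suppose now that $V\rat Y$ is as in the second assertion. We may assume that $Y$ is projective of positive dimension. Let $\cM$ be the transform of a very ample linear system on $Y$. If $m>0$, then restricting \eqref{eq:big} to a general fiber of $W\to Y$ shows that this fiber has nonnegative Kodaira dimension. Hence $m=0$, so $\cM$ is pulled back from $S$ and the map factors through $\pi$.
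\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bidegree}]
Over a point of $\PP^k$, the derivatives of the equation of $V$ with respect to $k$ local coordinates on the base are forms of degree $N$. As $V$ is smooth, they have no common zero on the locus where the equation of the fiber and its differential vanish. This locus thus has dimension at most $k-1$. In particular all fibers are hypersurfaces, and we may take $\sigma=k-1$.

Let $h$ and $H$ be the hyperplane classes of $\PP^k$ and $\PP^N$. We have $-K_V=H+(k+1-b)h$ and $\pi_*(H^N)=bh$, hence
\[
\Theta=\big(b-2N(b-k-1)\big)h.
\]
Under the hypotheses of (i), the class $-\Theta$ is ample and $N\ge3\sigma+8$, so Theorem~\ref{t:main} applies.

Suppose now that $b=k+1$ and $N\ge8k+8$. Let $\chi\colon V\rat V'$ be a birational map to a Mori fiber space, and let $\cM\subseteq|mH+lh|$ be the associated linear system. Let $f\colon V\to\PP^N$ be the second projection. If $k\ge2$, then $l>0$, since $\cM$ has positive degree on a general curve in a general fiber of $f$. If $k=1$ and $f$ contracts a divisor, then $l\ge0$, since $\cM$ has no fixed components. If $k=1$ and $f$ contracts no divisor, then the birational involution $\iota$ defined by the degree two map $f$ is an isomorphism in codimension one. It satisfies $\iota_*H=H$ and $\iota_*h=NH-h$. After replacing $\chi$ by $\chi\circ\iota$ if necessary, we may again assume that $l\ge0$. We show that in all these cases $\chi$ is square.

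By Remark~\ref{r:numerical}, Proposition~\ref{p:global} applies with $r=1$. The degree $\delta$ of $\Lambda$ satisfies
\[
\delta=\frac lm+\frac{k+1}{2N}\le\frac lm+\frac1{16}.
\]
Let $v$, $\varphi$, and $\tau$ be as in that proposition. Since $\Lambda$ has multiplicity at most $\delta$ at every point of $S=\PP^k$, we have $v(\pi^*\Lambda)\le\delta\,a_v(S)$. If the center of $v$ on $S$ has codimension at least two, we even have $v(\pi^*\Lambda)\le\delta\,(a_v(S)-1)$. In particular, $\varphi\le\delta\,(a_v(S)-1)$ in all cases.

Assume first that $\delta\le1/4$. Taking $c=2$ in \eqref{eq:global} and using Proposition~\ref{p:smooth}, we obtain
\[
\frac{2\,v(\cM)}m\le a_v(V)-a_v(S)+\frac{a_v(V)-1}2+\frac{a_v(S)}2\le\frac32\,a_v(V)-1\le2\,(a_v(V)-1),
\]
because $a_v(S)\ge1$ and $a_v(V)\ge2$. Thus $B\ge0$. Lemma~\ref{l:NF}(ii) gives $l>0$, and then $\chi$ is square by \eqref{eq:T} and Lemma~\ref{l:NF}(i).

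Assume next that $\delta>1/4$, and put $\theta=\max\{\frac34,1-\frac2{3\delta}\}$. Taking $c=3/2$, we obtain
\[
\frac{v(\cM)}m\le a_v(V)-1-\frac23\,(a_v(S)-1)+\varphi+\frac34\,\tau\le a_v(V)-1+\theta\,v(\pi^*\Lambda).
\]
Hence $B+\theta\,p^*\pi^*\Lambda$ is effective. Since
\[
\theta\delta=\max\Big\{\frac34\,\delta,\ \delta-\frac23\Big\}<\delta-\frac1{16}\le\frac lm,
\]
the class $P=\frac lmh-\theta\Lambda$ is ample, and $\chi$ is square by \eqref{eq:T} and Lemma~\ref{l:NF}(i).

Finally, a projective space is a Mori fiber space over a point, so in neither (i) nor (ii) can $V$ be rational.
\end{proof}

\end{document}
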